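\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\def\qedf{\hfill $\Box$}
\def\eps{\varepsilon}

\title{{\bf A Counting Proof of the Approximate Multipartite Hajnal--Szemer\'edi Theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a $q$-partite graph whose classes have size $n$. Csaba and Mydlarz proved that, for fixed $q$ and large $n$, the graph $G$ has a $K_q$-factor if every vertex is joined to at least a $k_q/(k_q+1)$ proportion of every other class, where $k_q=q+O(\log q)$. We give a short, self-contained proof, which works for every fixed proportion above $1-1/q$. It consists of greedy choices and counting, and needs no regularity, nibble, linear programming duality or probability.
\end{abstract}

\section{Introduction}

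All graphs below are finite and simple. We write $V(F)$ for the vertex set of a graph $F$, and $deg(v,X)$ for the number of neighbors of a vertex $v$ in a set $X$. A {\it $K_q$-factor} of $F$ is a family of vertex-disjoint copies of $K_q$ covering $V(F)$. The minimum degree which forces such a factor was determined in~\cite{HSz}.

\begin{theorem}[Hajnal and Szemer\'edi]\label{hsz}
If $q$ divides $n$, then every $n$-vertex graph of minimum degree at least $(1-1/q)n$ has a $K_q$-factor.
\end{theorem}

Shorter proofs were found by Kierstead and Kostochka~\cite{KK} and, recently, by DeBiasio~\cite{DeB}.

\smallskip

Our subject is the analogous question for a $q$-partite graph $F$ with vertex classes $A_1,\ldots,A_q$. Such a graph is {\it balanced} if its classes have equal size, and its {\it proportional minimum degree} is
$$\widetilde{\delta}(F)=\min\Big\{\frac{deg(v,A_j)}{|A_j|}\ :\ 1\le j\le q,\ v\notin A_j\Big\}.$$
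Fischer~\cite{Fi} conjectured that a balanced $F$ with $\widetilde{\delta}(F)\ge 1-1/q$ has a $K_q$-factor. This needs a slight correction for odd $q$. For large graphs the cases $q=3$ and $q=4$ were settled in~\cite{MM} and~\cite{MSz}. For general $q$, the following was proved in~\cite{CM} with the Regularity Lemma and the Blow-up Lemma. Here $h_q=1+1/2+\ldots+1/q$.

\begin{theorem}[Csaba and Mydlarz]\label{cm}
For $q\ge 3$ put $k_q=q-3/2+h_q/2$. If $n$ is large enough in terms of $q$, then every balanced $q$-partite graph $G$ on $qn$ vertices with $\widetilde{\delta}(G)\ge k_q/(k_q+1)$ has a $K_q$-factor.
\end{theorem}

Keevash and Mycroft~\cite{KM1} and, independently, Lo and Markstr\"om~\cite{LM} lowered the bound to $1-1/q+o(1)$, and the exact result for large $n$ followed in~\cite{KM2}. Martin and Skokan~\cite{MSk} extended the asymptotic result to factors of other graphs, which we do not consider. The simplest proof of Theorem~\ref{cm} known to us is that of Lo and Markstr\"om. It finds fractional factors by Farkas' lemma, turns them into a nearly regular hypergraph by two rounds of random sampling, applies the Frankl--R\"odl nibble theorem~\cite{FR}, and finishes with a randomly chosen absorbing set.

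We prove the asymptotic result, in the following explicit form, without quoting any theorem.

\begin{theorem}\label{main}
Let $q\ge 2$, $n$ and $1/\eps$ be positive integers, put $L=\lceil q\ln(qn)\rceil$, and assume that $n\ge qL^2/\eps^{q+3}$. Then every balanced $q$-partite graph $G$ on $qn$ vertices with $\widetilde{\delta}(G)\ge 1-1/q+3\eps$ has a $K_q$-factor.
\end{theorem}

Theorem~\ref{cm} follows at once. Since $h_q\ge 3/2$, we have $k_q+1\ge q+1/4$, and so
$$\frac{k_q}{k_q+1}\ge 1-\frac1q+\frac{1}{q(4q+1)}\ge 1-\frac1q+\frac{1}{5q^2}.$$
Thus we may take $\eps=1/(15q^2)$. The condition on $n$ then holds for all $n>n_0$, where $n_0=q^{O(q)}$.

\smallskip

The new step is Lemma~\ref{peel}. It covers all but $O(\log n)$ vertices by deleting cliques one at a time, while keeping track of a single number. This replaces the duality, the sampling and the nibble. The leftover is so small that a greedily chosen reserve can absorb it.

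The other ideas have earlier sources. Lemma~\ref{heavy} is the dual form of the fractional theorem of~\cite{LM}, and its proof is a streamlined version of their cyclic greedy argument. The use of a reserve is the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRSz}, and our exchanges are close to the absorbers of~\cite{LM} and to the balancing step of~\cite{CM}. We select the reserve by the usual greedy covering argument~\cite{Lo}. Steering a process by a count of bad configurations goes back to Erd\H{o}s and Selfridge~\cite{ES}.

\section{Two tools for the proof}

In a $q$-partite graph, a {\it transversal} is a set with exactly one vertex in each class. By a {\it clique} we always mean a transversal whose vertices are pairwise adjacent. We say that $u$ {\it misses} $v$ if $u$ and $v$ lie in different classes and are not adjacent.

From now on $G$, $q$, $n$, $\eps$ and $L$ are as in Theorem~\ref{main}, and $A_1,\ldots,A_q$ are the classes of $G$. Thus every vertex of $G$ misses at most $(1/q-3\eps)n$ vertices of each class; in particular, $3\eps\le 1/q$.

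\subsection{Cliques of large weight}

Given weights $w(v)$ on the vertices, let $w(X)=\sum_{v\in X}w(v)$. The first tool provides a clique which is at least as heavy as the average transversal.

\begin{lemma}\label{heavy}
Let $F$ be a $q$-partite graph with classes $B_1,\ldots,B_q$ of size $m\ge 1$, in which every vertex misses at most $m/q$ vertices of each class. Then for every $w:V(F)\to\mathbb{R}$ there is a clique $C$ with $w(C)\ge w(V(F))/m$.
\end{lemma}

\noindent {\bf Proof:} List each $B_i$ from the heaviest vertex to the lightest. For real $0\le x<m$ let $f_i(x)$ be the weight of the vertex in position $\lfloor x\rfloor+1$. As $f_i$ is non-increasing,
$$w(B_i)=\int_0^m f_i(x)\,dx\le \frac mq\sum_{j=0}^{q-1}f_i(jm/q).$$
For $1\le a\le q$ we build a clique $C_a$ by visiting $B_a,B_{a+1},\ldots,B_{a+q-1}$ in this order, with indices taken modulo $q$. In each class we take the first vertex on the list which is adjacent to all vertices taken so far. If $B_i$ is visited after $j$ other classes, then at most $\lfloor jm/q\rfloor<m$ of its vertices are excluded. So a choice exists, and its weight is at least $f_i(jm/q)$. Every pair $(i,j)$ with $1\le i\le q$ and $0\le j<q$ occurs for exactly one $a$. Hence
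$$\sum_{a=1}^q w(C_a)\ge\sum_{i=1}^q\sum_{j=0}^{q-1}f_i(jm/q)\ge\frac qm\,w(V(F)),$$
and the heaviest $C_a$ will do. \qedf

\subsection{Exchanging vertices}

The second tool lets us improve a transversal by trading one of its vertices with a clique.

\begin{definition}[Task]
A {\rm task} is a pair $(T,i)$, where $T=\{x_1,\ldots,x_q\}$ is a transversal of $G$ and $1\le i\le q$. A clique $C=\{y_1,\ldots,y_q\}$ {\rm serves} this task if $x_iy_j$ and $y_ix_j$ are edges for all $j\ne i$. Here $x_j,y_j\in A_j$ for every $j$.
\end{definition}

If such a clique $C$ is disjoint from $T$ and we exchange $x_i$ with $y_i$, then $C$ remains a clique, while the new $i$th vertex of $T$ is adjacent to all other vertices of $T$.

\begin{lemma}\label{serve}
Let $X\subset V(G)$ have at most $\eps n$ vertices in each class. Then every task is served by at least $(\eps n)^q$ cliques disjoint from $X$.
\end{lemma}

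\noindent {\bf Proof:} Choose $y_i$ first, and then the other $y_j$ one by one. The vertex $y_i$ must be adjacent to $q-1$ vertices of $T$. Each later $y_j$ must be adjacent to $x_i$ and to the at most $q-1$ vertices already chosen. So at each step we need a common neighbor of at most $q$ vertices from other classes. The number of choices outside $X$ is at least $n-q(1/q-3\eps)n-\eps n\ge\eps n$. \qedf

\section{The first stage of the algorithm}

We construct the factor in two stages. In the first, we set aside a small reserve of cliques, and then cover all but at most
$$s=L/\eps^2$$
vertices of each class. In the second, we split the uncovered vertices into transversals and turn each of these into a clique by $q$ exchanges with the reserve.

\subsection{Setting aside a reserve}

\begin{lemma}\label{reserve}
There is a collection of at most $\eps n$ vertex-disjoint cliques in $G$ which can be divided into $qs$ groups so that every task is served by some member of every group.
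\end{lemma}

\noindent {\bf Proof:} Each group will have $r=L/\eps^q$ members, so the number of cliques will be $qsr=qL^2/\eps^{q+2}\le\eps n$. We fill the groups in turn, one clique at a time. Let $X$ be the union of all cliques chosen so far, and call a task {\it open} if no member of the current group serves it.

There are at most $n^q$ cliques in $G$, and by Lemma~\ref{serve} every task is served by at least $\eps^qn^q$ cliques disjoint from $X$. By double counting, some clique disjoint from $X$ serves at least an $\eps^q$ proportion of the open tasks. Add it to the group. There are $qn^q$ tasks, so after $r$ steps the number of open ones is at most
$$qn^q(1-\eps^q)^r\le qn^qe^{-L}<1.$$
Thus the completed group serves every task. \qedf

\subsection{The Peeling Algorithm}

We would like to delete cliques one after another without spoiling the degree condition. Instead of following all the degrees, we count the $k$-element subsets of non-neighborhoods, for $k$ of order $\log n$. Lemma~\ref{heavy} keeps the density of these sets from growing, and a single large non-neighborhood would make this density too high.

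\begin{lemma}\label{peel}
Let $F$ be a $q$-partite graph with classes of size $N\le n$, in which every vertex misses at most $(1/q-2\eps)N$ vertices of each class. Then $F$ has vertex-disjoint cliques which cover all but at most $s$ vertices of each class.
\end{lemma}

\noindent {\bf Proof:} Put $k=L/\eps$ and $\beta=1/q-\eps>0$. Call a set of $k$ vertices from one class {\it bad} if some vertex of $F$ misses all of them. This notion always refers to the original graph $F$. As we delete cliques, let $m$ be the number of vertices remaining in each class, and let $b$ be the number of bad sets all of whose vertices remain. We shall maintain the inequality
\begin{equation}\label{inv}
b\le\beta^k\binom mk .
\end{equation}

At the start $m=N$. Each of the $qN$ vertices misses at most $(\beta-\eps)N\le(1-\eps)\beta N$ vertices in each of the $q$ classes. Since $\binom dk\le (d/N)^k\binom Nk$ for integers $0\le d\le N$, we get
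$$b\le q^2N(1-\eps)^k\beta^k\binom Nk\le q^2ne^{-L}\beta^k\binom Nk\le\beta^k\binom Nk,$$
which is~(\ref{inv}).

Now suppose that~(\ref{inv}) holds and $m>s$, that is, $k<\eps m$. If some vertex missed $d>m/q$ of the remaining vertices of a class, then we would have $d-k>\beta m$, and therefore
$$b\ge\binom dk\ge\Big(\frac{d-k}{m}\Big)^k\binom mk>\beta^k\binom mk,$$
contrary to~(\ref{inv}). Hence Lemma~\ref{heavy} applies to the remaining graph.

Let the weight $w(v)$ of a remaining vertex $v$ be the number of remaining bad sets containing it. The total weight is $kb$, so there is a clique $C$ with $w(C)\ge kb/m$. Delete $C$. A bad set lies in one class and thus meets $C$ at most once, so exactly $w(C)$ bad sets disappear. The number that remain is at most
$$\Big(1-\frac km\Big)b\le\Big(1-\frac km\Big)\beta^k\binom mk=\beta^k\binom{m-1}{k}.$$
So~(\ref{inv}) holds again, and we can continue until $m\le s$. \qedf

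\section{Second stage -- Completing the proof of Theorem~\ref{main}}

Take the reserve given by Lemma~\ref{reserve}, and let $F$ be the graph obtained from $G$ by deleting its vertices. The classes of $F$ have a common size $N\ge(1-\eps)n$, and every vertex of $F$ misses at most
$$(1/q-3\eps)n\le(1/q-2\eps)(1-\eps)n\le(1/q-2\eps)N$$
vertices of each class. By Lemma~\ref{peel}, we can cover all of $F$ by disjoint cliques except for $m\le s$ vertices in each class. Split the uncovered vertices into transversals $T_1,\ldots,T_m$ arbitrarily. Together with the reserve and the cliques found in $F$, they partition $V(G)$ into transversals, and only $T_1,\ldots,T_m$ can fail to be cliques.

Assign $q$ groups of the reserve to each $T_a$, using no group twice, and treat $T_1,\ldots,T_m$ in turn as follows. For $i=1,\ldots,q$, take a clique $C$ from the $i$th group of $T_a$ which serves the task $(T_a,i)$, where $T_a$ has its current vertices. This group has not been touched before, so $C$ exists and is still a member of the partition. Exchange the $i$th vertices of $T_a$ and $C$.

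After each exchange we still have a partition into transversals, and $C$ is still a clique. For $i<j$, the $i$th and $j$th vertices of $T_a$ are adjacent after step $j$, and neither is changed later. So $T_a$ is a clique after its $q$ steps. When all the $T_a$ have been treated, the partition is a $K_q$-factor of $G$. This proves Theorem~\ref{main}, and with it Theorem~\ref{cm}. \qedf

\end{document}
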